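\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dist}{dist}

\title[Lowering the transcendence defect]{Lowering the transcendence defect\\ of places over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existential theory of $\Fq((t))$ with a constant for $t$ is decidable under the hypothesis (R4) that large fields are existentially closed in their extensions with a rational place. This would follow if one could always lower the transcendence defect of a valued function field without enlarging its residue field. We prove that one can, in all dimensions and all positive characteristics, unless the henselization contains an infinitely wildly ramified algebraic extension of a finitely generated subfield. That case, and with it unconditional decidability, remains open.
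\end{abstract}

\maketitle

\section{Introduction}

\noindent
We are concerned with Hilbert's tenth problem for $\Fq((t))$. {\bf Without parameters} it was solved by Anscombe and Fehm \cite{AF16}. {\bf With a constant for $t$}, Denef and Schoutens \cite{DS} solved it assuming resolution of singularities. Anscombe, Dittmann and Fehm \cite{ADF} weakened the assumption to
\begin{itemize}
\item[(R4)] a large field $K$ is existentially closed in every extension with a $K$-rational place.
\end{itemize}
Further consequences of (R4) are given in \cite{Dit}.

For {\bf perfect} $K$, (R4) is a theorem of Kuhlmann \cite{Ku04}. For {\bf imperfect} $K$ it is known where local uniformization is available: for Abhyankar places \cite{KK05}, and in transcendence degree at most three (see \cite{AF26}; for large characteristic see \cite{PS}). It also holds after a purely inseparable extension of constants \cite{KK26}. The difficulty is to avoid that extension.

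We approach (R4) by induction on the distance from being Abhyankar. Let $K$ have characteristic $p>0$, with $[K:K^p]$ finite. By a {\em place over $K$} we mean a finitely generated extension $F/K$ with a rank one valuation $v$, trivial on $K$, such that $Fv/K$ is separable. Its {\em transcendence defect} is
$$\td(F)=\trdeg(F/K)-\dim_{\mathbb Q}(vF\otimes\mathbb Q)-\trdeg(Fv/K).$$
It is {\em movable} if every finitely generated $K$-subalgebra of $F$ has a $K$-homomorphism to a place $(F',v')$ over $K$ such that $\td(F')<\td(F)$ and $F'v'$ embeds in $Fv$ over $K$. It is {\em finitely wild} if, for every finitely generated subextension $E/K$ of the henselization $F^h$, the algebraic closure of $E$ in $F^h$ is a tame extension of a finite extension of $E^h$.

\begin{theorem}\label{thm:main}
Every finitely wild place of positive transcendence defect is movable.
\end{theorem}

The dimension and the characteristic are arbitrary, and no form of resolution is assumed. Without the words `finitely wild', the theorem would give (R4) for $K$ and settle the decision problem (Proposition \ref{prp:R4}). {\em We have not been able to remove them}, and we do not know that moving a place keeps it finitely wild. So this paper falls short of decidability. It shows where any obstruction must lie:

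\begin{corollary}\label{cor:main}
Suppose that $K$ is a large field for which {\rm(R4)} fails, or that $K=\Fq(t)$ and the existential theory of the valued field $(\Fq((t)),t)$ is undecidable. Then there is an immovable place $F$ over $K$ with $\td(F)>0$. For every such place, $F^h$ contains an infinitely wildly ramified algebraic extension of a finitely generated subfield.
\end{corollary}

The proof removes one variable at a time, as in Temkin's inseparable local uniformization \cite{Te13}, whose theorem on curves we use. We show that, at an immovable place, the variables already removed range over a polydisc defined by polynomials. The main step (Section \ref{sec:closed}) rests on Tits's dichotomy between split and wound unipotent groups \cite[Appendix B]{CGP}, and on the familiar fact that Cartier operators lower degrees. Section \ref{sec:degree} uses a volume which is essentially the K\"ahler seminorm of \cite{Te16}. The passage from polynomials to additive polynomials goes back to Kaplansky \cite{Ka}.

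\section{Valued fields}

\noindent
Until Section \ref{sec:end}, valuations have rank at most one and are written multiplicatively, and $q$ denotes a power of $p$. We write $\hat E$ for the completion and $\bar E$ for the algebraic closure. A valued field $E$ of finite degree of imperfection is {\em nondegenerate} if $\hat E$ has the same degree of imperfection. Equivalently, every derivation of $E$ is bounded.

\begin{lemma}\label{lem:nondeg}
\begin{enumerate}
\item Nondegeneracy passes up and down finite extensions, and up tame algebraic extensions and Gauss extensions.
\item Let $E\subseteq E'$ both be separably algebraic over finitely generated extensions of $K$. If $E'$ is nondegenerate, so is $E$.
\item Let $E$ be henselian and let $E'\subseteq\hat E$ be algebraic over $E$, nondegenerate, and of the same degree of imperfection as $E$. Then $E'=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
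(1) Finite extensions preserve the degree of imperfection. Bounded derivations extend boundedly to tame and Gauss extensions. (2) For large $q$ the extension $E'E^{1/q}/E^{1/q}$ is separable, so a $p$-basis of $E^{1/q}$ stays $p$-independent in the completion. (3) Here $\hat E/E$ is separable, and $E$ is separably closed in $\hat E$.
\end{proof}

The Hasse derivatives attached to a $p$-basis $g$ are denoted by $\partial_I$. For $\theta<1$ we call $g$ a {\em $\theta$-basis} if, for all $f$, we have $|g^I\partial_If|\le\theta^{-|I|}|f|$, and $|g^If_I^q|\le\theta^{-q}|f|$ in each expansion $f=\sum_{I<q}g^If_I^q$.

\begin{lemma}\label{lem:theta}
Let $E$ be nondegenerate. A tuple whose monomials with exponents below $p$ are orthogonal over $E^p$ extends to a $\theta$-basis, for any $\theta<1$. The new elements can be taken in any subring with fraction field $E$.
\end{lemma}

\begin{proof}
Let $E_1$ be complete, $g^p\in E_1$ and $\dist(g,E_1)\ge\eta|g|$ with $\eta<1$. If $\alpha$ has degree less than $p$ over $E_1$, averaging its conjugates gives $|g-\alpha|\ge\eta\max(|g|,|\alpha|)$. So $1,\dots,g^{p-1}$ are orthogonal over $E_1$ up to $\eta^{p-1}$. Applying this along a chain from $\hat E^p$ to $\hat E$, we get a $p$-basis whose monomials are orthogonal up to a factor as close to $1$ as we like. Multiplying its members by $p$-th powers does not affect this. Iteration gives the second inequality, and the first follows on taking $q\le p|I|$ larger than the entries of $I$.
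\end{proof}

\begin{lemma}\label{lem:inverse}
Let $m$ be henselian, and let $b$ lie in a valued extension of $\bar m$ with $|b-\beta|<|b|$ for some $\beta\in\bar m$. Then $|bb'-1|<1$ for some $b'\in m[b]$.
\end{lemma}

\begin{proof}
The minimal polynomial $\sum c_iX^i$ of $\beta$ has $|c_i\beta^i|\le|c_0|$. Take $b'=-\sum_{i\ge1}c_ib^{i-1}/c_0$.
\end{proof}

\begin{proposition}\label{prp:temkin}
Let $E_0$ be henselian and nontrivially valued. Let $E$ be the henselization of a function field in one variable over $E_0$, with algebraic residue extension and $|E^\times|/|E_0^\times|$ torsion. Suppose that both are nondegenerate. Then for large $q$ we have $E^qE_0=m(x)^h$, where $m/E_0$ is finite and $\dist(x,\bar m)$ is positive and not attained.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.2.6]{Te13}, a point of type 1 or 4 on an analytic curve has, after a finite purely inseparable extension $l$ of the ground field and normalization, a neighbourhood which is a disc over a finite separable extension of $l$. Hence for large $q$ the completion of $E_1=EE_0^{1/q}$ has a dense subfield $m_1(x_1)$, with $m_1\subseteq E_1$ finite over $E_0^{1/q}$.

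By nondegeneracy, $x_1$ and a $p$-basis of $m_1$ form a $p$-basis of $\hat E_1$, which is a $\theta$-basis for some $\theta>0$. So small translations of $x_1$ are isometries, and $r=\dist(x_1,\bar m_1)>0$. The assumptions on residues and values show that $r$ is not attained. Moving $x_1$ by less than $r$ keeps $m_1(x_1)$ dense, so we may take $x_1\in E_1$. Then $E_1=m_1(x_1)^h$ by Lemma \ref{lem:nondeg}(3). Now take $q$-th powers.
\end{proof}

\section{Charts}

\noindent
{\em From here to the end of Section \ref{sec:degree}, $F$ is an immovable place over $K$.} Let $k$ be its residue field. Let $t$ be a tuple in $F$ which contains a $p$-basis of $K$ and lifts a $p$-basis of $k$. Let $L\supseteq F^h$ be spherically complete, with residue field $k$ and value group $\mathbb R_{>0}$. The $t^I$ with $I<q$ are an orthogonal basis of $L$ over $L^q$. A subfield of $F^h$ is {\em admissible} if it is a tame algebraic extension of the henselization of a finitely generated extension of $K(t)$.

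\begin{definition}
An {\em expansion} of a field $E$, with $K(t)\subseteq E\subseteq L$, is a $K(t)$-homomorphism $\Phi:E\to L[[P,Y]]$ with $\Phi(f)(0)=f$. Here $P$ and $Y$ are finite tuples of variables. It is a {\em chart} if $E/K(t)$ has a separating transcendence basis $y$ such that $\partial\Phi(y)/\partial Y$ is invertible at $0$.

We write $\|\cdot\|$ for the supremum of the coefficients, and $\Phi_\lambda$ for $\Phi$ with all variables multiplied by an element of absolute value $\lambda$. We say that $\Phi$ {\em preserves} $f$ if $\|\Phi f\|=|f|$, and is {\em inert} if it preserves every $f$.
\end{definition}

The nonzero preserved elements form a multiplicative group.

\begin{lemma}\label{lem:finite}
For $f\in E_0^h$ there is a finite subset of $E_0$ such that every expansion of $E_0^h$ preserving it preserves $f$.
\end{lemma}

\begin{proof}
We may assume $|f|=1$. Then $f$ lies in a standard \'etale neighbourhood of the valuation ring of $E_0$. If $\Phi$ preserves the finitely many coefficients involved, Hensel's Lemma gives $\Phi f\in\OO_L[[P,Y]]$.
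\end{proof}

\begin{lemma}\label{lem:stuck}
There is a finite $B\subseteq F$ such that every expansion of $F^h$ preserving $B$ is inert. All admissible fields are nondegenerate.
\end{lemma}

\begin{proof}
Let $A=K[B]$ witness that $F$ is immovable. Enlarge $B$ so that it generates $F$ and contains lifts of a basis of $vF\otimes\mathbb Q$ and of a transcendence basis of $k/K$. If $\Phi$ preserves $B$, it is bounded on $A$.

Suppose $\|\Phi f\|>|f|$ for some $f\in A$. Evaluate $\Phi$ at a point of the open unit polydisc over $L$ whose coordinates have absolute values close to $1$, and independent over the countable group generated by $|F^\times|$ and the values of the coefficients of $\Phi f$. We get $A\to L$. The elements of $B$ keep their values and residues, while $f$ acquires a new independent value. So the image generates a place of smaller transcendence defect, a contradiction. Hence $\Phi$ preserves $A$, and it is inert by Lemma \ref{lem:finite}.

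A Taylor expansion on a small enough polydisc preserves $B$. So the derivations of $F^h/K(t)$ are bounded, as are those coming from $L$. Now apply Lemma \ref{lem:nondeg}.
\end{proof}

We next lift charts to purely inseparable extensions. The $E$-algebra $\mathcal P_q(E)=E\otimes_{E^q}E$ has as a basis the monomials in $\delta t,\delta y$ with exponents below $q$, where $\delta f=1\otimes f-f\otimes1$. A chart sends $\delta f$ to $\sum_{I\ne0}\partial_I\Phi(f)\,(\delta t,\delta Y)^I$, computed modulo $q$-th powers. The derivatives are taken in $t$ and $Y$ only. Thus a nonzero $\omega\in\bigwedge^j\mathcal P_q(E)$ gives a vector $\Phi\omega$ of power series. Its {\em height} is
$$\log\bigl(\|\Phi\omega\|\,/\,\|\Phi\omega(0)\|\bigr).$$
We call $\omega$ a {\em test vector} if it is a wedge product of monomials in elements $\delta b$.

\begin{proposition}[\bf Lifting]\label{prp:lift}
Let $E'/E$ be a finite purely inseparable extension of subfields of $L$ with finite separating transcendence bases over $K(t)$. There are a finite set $\Sigma$ of test vectors and a constant $C$, independent of the embedding in $L$, with the following property. If a chart $\Phi$ of $E$ has heights at most $h>0$ on $\Sigma$, then there is a chart $\Phi'$ of $E'$ with
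$$\|\Phi_{\exp(-Ch)}f\|\le\|\Phi'f\|\le\|\Phi f\|\qquad(f\in E).$$
\end{proposition}

\begin{proof}
By induction it suffices to treat $E'=E(u)$ with $u^p=g$, provided we also make the heights of $\Phi'$ on finitely many given test vectors $O(h)$.

Let $\eta$ be the wedge product of the basis monomials of degree at least $2$ in $\mathcal P_p(E)$. Put $\eta\wedge\delta g$ in $\Sigma$. Its image is a power series times the gradient of $\Phi g$, so that gradient has height at most $h$. Replace $P$ by $P^p$ and write $\Phi g=a^p+g'$, where $g'$ collects the terms $(t,Y)^Ig_I^p$ with $0\ne I<p$. Then $\|g'\|$ is the norm of the gradient. Also $g'(0)=0$, because $g\in L^p$. Hence the part of $g'$ which is linear in $Y$ and free of $P$ has norm at least $e^{-h}\|g'\|$.

Scale $Y$ by $e^{-2h}$ and $P$ by $e^{-4h}$. That linear part now dominates strictly. After an automorphism of $\OO_L[[P,Y]]$ fixing $P$, we have $\Phi g=a^p+c^pY_1$ with $c\in L^\times$. These operations raise each height by $O(h)$. Define $\Phi'$ by $Y_1=U^p$ and $\Phi'(u)=a+cU$. This is a chart, and it satisfies the displayed inequalities.

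Let $\omega$ be a test vector for $\mathcal P_q(E')$. Multiply each of its factors by $(\delta u)^{(p-1)q}$ and read the result in $\mathcal P_{pq}(E^{1/p})$; call it $\omega^\sharp$. The $p$-th root $\Phi^{1/p}$ extends $\Phi'$ and sends $(\delta u)^q$ to $c^q(\delta U)^q$. So the nonzero coordinates of $\Phi^{1/p}\omega^\sharp$ are those of $\Phi'\omega$, times one constant. It therefore suffices to put the Frobenius image of $\omega^\sharp$ in $\Sigma$.
\end{proof}

\begin{corollary}\label{cor:stuck}
Let $S$ be admissible with $F^h/S$ purely inseparable. Let $u$ be a possibly empty tuple in $L$, algebraically independent over $F$. There are $\Sigma$, $C$ and a finite $B_S\subseteq S$, depending only on $S$ and the length of $u$, such that the following holds. If a chart $\Phi$ of $S(u)$ preserves $B_S$ and has heights at most $h>0$ on $\Sigma$, then $\Phi_{\exp(-Ch)}$ is inert on $S$. The vectors in $\Sigma$ involve only $\delta u$ and $\delta b$ with $b\in S$.
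\end{corollary}

\begin{proof}
Apply Proposition \ref{prp:lift} to $F^h(u)/S(u)$, with bases consisting of $u$ and elements of $F^h$. Take $B_S=B^q$ and use Lemma \ref{lem:stuck}.
\end{proof}

An inert chart is {\em exact} if for each $\theta<1$ there are nonzero $g_1,\dots,g_n$ with $|\det(\partial\Phi g_i/\partial Y_j)(0)|\ge\theta\prod|g_i|$.

\begin{lemma}\label{lem:exact}
Every admissible $E$ has an exact chart. If $\Phi$ is exact and $\Psi$ is any $K(t)$-homomorphism from $E$ to a power series ring over $L$ with $\|\Psi f\|\le|f|$ for all $f$, then $\|\Psi\omega\|\le\|\Phi\omega(0)\|$ for all $\omega$.
\end{lemma}

\begin{proof}
The $K(t)$-derivations $E\to L$, with the operator norm, have an orthonormal basis. Use it as the linear part of $\Phi$; the determinant condition then holds by duality. Suppose $\Phi$ is built up to order $N$, with coefficients bounded by $|f|$. Taylor expansion in a $\theta$-basis containing $t$ extends it to order $N+1$, with new coefficients bounded by $\theta^{-N-1}|f|$. The extensions obeying a given bound form a ball in a finite-dimensional affine space over $L$. By spherical completeness these balls have a common point.

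For the second claim write $\omega$ in the monomials in $\delta t$ and $\delta g_i/c_i$, where $c_i\in L$ and $|c_i|=|g_i|$. Under $\Psi$ these monomials become integral. Under $\Phi$, at $0$, they become integral with determinant at least $\theta^{O(1)}$. Let $\theta\to1$.
\end{proof}

\section{Towers}

\begin{definition}
Let $m$ be admissible. A tuple $z=(z_1,\dots,z_d)$ in $F^h$ is a {\em tower} over $m$ if
\begin{enumerate}
\item the distance $r_j$ from $z_j$ to $\overline{m(z_{<j})}$ is positive and not attained,
\item elements of $\bar m$ conjugate over $m$ are equally distant from $z_1$, and
\item $r_j=\dist(z_j,m[z_{<j}])$ for $j\ge2$.
\end{enumerate}
It is {\em linear} if (3) also holds for $j=1$. It is {\em closed} if there is a triangular polynomial map $g(W)$ over $L$, with $g_j-W_j\in L[W_{<j}]$ and $g(0)=z$, such that each $b\in m[z]$ has supremum $|b|$ on
$$D=g(\{|W_j|\le r_j\text{ for all }j\}).$$
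\end{definition}

Points are taken in arbitrary valued extensions of $\bar L$. Condition (2) holds if $r_1=\dist(z_1,m)$, or if $m$ is algebraically closed in $m(z_1)^h$. A linear tower is a chain of Kaplansky's pseudo-limits of transcendental type. Replacing $z_d,\dots,z_1$ in turn by approximations, we see that Lemma \ref{lem:inverse} applies to each nonzero $b\in m[z]$. Hence $m[z]$ is dense in $m(z)^h$.

Given a closed tower, choose positive integer weights $w_j$ such that $g$ lies in the unipotent group $\U$ of triangular maps
$$W_j\longmapsto W_j+\sum_{\alpha\cdot w<w_j}u_{j,\alpha}W^\alpha .$$
For $i=(j,\alpha)$ put $s_i=r_j/r^\alpha$. Choose rationally independent $n_i$ close to $(w_j-\alpha\cdot w)^2$, and put
$$s_i(\rho)=s_i\rho^{n_i},\qquad \U_\rho=\{u:|u_i|\le s_i(\rho)\text{ for all }i\}\qquad(\rho\ge1).$$
These are subgroups. For $\rho>1$ the group law on $\U_\rho$ is addition up to strictly smaller terms.

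\begin{lemma}\label{lem:tower}
Let $z$ be a closed tower over $m$ and let $\rho>1$.
\begin{enumerate}
\item For $0\ne b\in m[z]$ we have $\sup_D|b-b(z)|<|b|$. Conversely, if $|b(y)|=|b|$ for all $b$, then $y\in D$.
\item There is $h\in\U(m[z])$, with constant term $z$, whose value at each $y\in D$ lies in $g\U_\rho$.
\item There is $a\in\U(\bar m)$ with all its conjugates in $g\U_\rho$. If $z$ is linear, we can take $a\in\U(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g^{-1}(X)_j=X_j-b_j(X_{<j})$. If $a_j\in m[z_{<j}]$ approximates $z_j$, then $|a_j-b_j|\le|z_j-a_j|$ on $D$.

(1) An approximate inverse shows that $b$ has no zero on $D$, which gives the inequality. For the converse, the first coordinate of $y$ is controlled by minimal polynomials and condition (2). The others follow in turn from the remark above.

(2) Start with $h_1=W_1+z_1$. Let $h_j$ be $W_j+z_j$ plus the nonconstant terms of weight less than $w_j$ of $a_j\circ h_{<j}$. Inductively $h_{<j}$ maps a polydisc with radii as close to $r$ as we like into the projection of $D$. The Cauchy estimates for $(a_j-b_j)\circ h_{<j}$ then put $g^{-1}h$ in $\U_{\rho'}$, with $\rho'$ as close to $1$ as we like. So $h$ maps a slightly shrunken polydisc into $D$. By (1), this property depends only on absolute values of elements of $m[z]$. It therefore persists at each $y\in D$, and the Cauchy estimates apply again.

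(3) Evaluate $h$ at a point $y$, where $y_1$ approximates $z_1$ and $y_j=a_j(y_{<j})$. We can put $y$ and all its conjugates as close to $D$ as we like.
\end{proof}

\section{The transfer of closedness}\label{sec:closed}

\noindent
Throughout this section $z$ is a closed linear tower over an admissible field $E$, and $F^h$ is purely inseparable over $S=E(z)^h$.

\begin{proposition}[\bf Main Proposition]\label{prp:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $E=m(x)^h$ and $(x)$ is a tower over $m$, then $(x,z)$ is a closed tower over $m$.
\item[(b)] If $\td(E)=0$, then $z$ is empty.
\end{enumerate}
\end{proposition}

We first set up the two cases together. Let $q$ be large enough for the set $\Sigma$ of Corollary \ref{cor:stuck}. Let $\A_0$ and $\A$ be the rings of bounded power series over $L$ in $Y$ and in $(P,Y)$, where $P$ is one variable, and let $\A^\circ$ be the unit ball. Fix an exact chart $\Phi^0:E\to\A_0$.

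In case (a), put $T=P$ and $R=m[x]$. Choose $\varpi\in L$ with $|\varpi|=\dist(x,\bar m)$, and put $\Phi(b)=\sum_i\Phi^0(\partial_ib)(\varpi T^q)^i$, with derivatives taken in $x$.

In case (b), $E$ has residue field $k$, since it contains $t$. The generalized stability theorem \cite{Ku10} says that Abhyankar function fields over $K$ are defectless. Hence $E$ is a tame extension of $k(s)^h$, for a lift of $k$ containing $K(t)$ and a tuple $s$ with independent values. So $E$ has a dense subring $R$ graded by a subgroup of some $\mathbb Z_{(p)}^r$, whose graded pieces are $k$-lines with distinct values. Fix an index $i$, put $T=1+P$, and put $\Phi(a)=\Phi^0(a)T^{q\alpha_i}$ for $a$ of degree $\alpha$.

In both cases $\Phi$ extends to an inert chart $E\to\A$. Conjugating by a diagonal matrix over $L$, we regard $\U_1$ as the group of integral points. Choose $g_k\in\U(R)\cap g\U_{\rho_k}$ with $\rho_k\downarrow1$. Spherical completeness, applied to one coordinate after another, gives
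$$\pi\in\bigcap_k\Phi(g_k)\U_{\rho_k},\qquad \pi(0)=g,$$
with coordinates that are bounded series in $P^q$ and $Y$.

Such a series is uniquely $\sum_{I<q}(t,Y)^If_I^q$ with $f_I\in\A$. The $f_I$ are coordinates on a split unipotent group $\V$ over $\mathbb F_p[t,Y]$, a Weil restriction of $\U$. We view $\pi$ in $\V(\A)$. Then $\pi_k=\Phi(g_k)$ has coordinates in
$$\mathcal R=\A_0[T^e:e\in\mathbb Z_{(p)}],$$
with $e\in\mathbb N$ in case (a). A sequence is {\em nearly integral} if its absolute values have limit superior at most $1$. Thus $\pi_k^{-1}\pi$ is nearly integral.

Let $\LL\subseteq\Omega$ be the completed fraction fields of $\A_0\subseteq\A$, and let $\OO=\OO_\Omega$. Put $M=\LL(T^e:e\in\mathbb Z_{(p)})$, with residue field $\kappa$. By Hensel's Lemma in $\LL$, any finitely generated subfield of $\kappa$ lifts to $M$, compatibly with $t,Y,T$. Two lifts of finitely many elements agree modulo an element of absolute value less than $1$.

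Call $f\in\Omega$ a {\em limit} if $f=G(\pi)$ for some $G\in M[\V]$ such that $f-f_k$ is nearly integral, where $f_k=G(\pi_k)$. The {\em principal part} of an additive polynomial is the sum of its leading terms in the separate variables.

\begin{lemma}\label{lem:tail}
Let $f^{(1)},\dots,f^{(l)}$ be limits. Let $Q$ be a lift of an additive polynomial over $\kappa$ which involves all $l$ variables and whose principal part has no nontrivial zero in $\kappa^l$. If $Q(f^{(1)},\dots,f^{(l)})\in M+\OO$, then each $f^{(j)}\in M+\OO$.

Moreover, a limit $G(\pi)\in M+\OO$ with $G\in\mathcal R[\V]$ lies in $\mathcal R+\OO$.
\end{lemma}

\begin{proof}
Clearing denominators, we may take all coefficients in $\LL[T^e]_e$. Fix $N$ prime to $p$ such that the finitely many coefficients used below lie in $\LL[T^{\pm1/N}]$. For a limit $f$ let
$$\mu_f(D)=\limsup_k\,\log^+\max\{|\text{coefficient of }T^e\text{ in }f_k|: Ne\notin\mathbb Z\text{ or }|e|\ge D\}.$$
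This decreases in $D$, and is as small as we like for large $N$ and $D$. Also $\mu_{f^p}(D)=p\,\mu_f(D/p)$. If $\mu_f(D)=0$, then $f\in\LL[T^e]_e+\OO$. Indeed, the finitely many remaining $T^e$ have independent reductions, so their coefficients can be read off from finitely many $P$-coefficients of $f$.

Let $c\in\LL[T^{\pm1/N}]$ have norm $1$. Then $\mu_{cf}(D-a)\ge\mu_f(D)$ for a constant $a$ and large $N,D$. To see this, take an extreme exponent at which the maximum for $f_k$ is attained, and multiply by the corresponding extreme term of the reduction of $c$. The coefficients of $c$ that are not units contribute only integral terms. In particular $\mu_f$ eventually vanishes if $f\in M+\OO$. This proves the last assertion, where we truncate with coefficients in $\A_0$.

Let $\sum_jc_jX_j^{q_j}$ be the principal part and let $q'=\max q_j$. By assumption the subspaces $\tilde c_j\kappa^{q_j}$ of $\kappa$ are independent over $\kappa^{q'}$. So some $\kappa^{q'}$-linear map sends $\sum\tilde c_jx_j^{q_j}$ to $x_i^{q_i}$. Write it as a matrix in the monomials in $t,Y,T$, which are an orthogonal basis of $M$ over $M^{q'}$. Clear denominators and lift the matrix. The lifted operator shifts exponents by a bounded amount, and the error in lifting contributes only integral terms for large $N,D$.

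Let $\mu$ be the maximum of the functions $\mu_f$ for $f=(f^{(j)})^{q_j}$. By the above, $\mu(D+a)$ is at most the corresponding value at $D$ for the principal part, with a constant $a$. Modulo $M+\OO$ the principal part is a sum of lower terms, and these contribute at most $\mu(pD-a)/p$. Hence
$$\mu(D+a)\le\mu(pD-a)/p\le\mu(D+a)/p$$
for large $D$. So $\mu$ eventually vanishes.
\end{proof}

\begin{lemma}\label{lem:group}
Either $\pi\in\V(M)\V(\OO)$, or there is $\gamma\in\V(\A^\circ[X])$, with $\gamma(0)=1$ and nonconstant reduction, such that for every $G\in M[\V]$ and all $\rho>1$ close enough to $1$,
$$\sup_{|X|\le\rho}|G(\pi\gamma(X))|\le\sup_{u\in\V(\A^\circ)}|G(\pi u)|.$$
\end{lemma}

\begin{proof}
Choose a split subgroup $\HH\subseteq\V_\kappa$ of least dimension such that, after lifting it to $M$,
$$\pi=\pi^0xu,\qquad\pi^0\in\V(M),\quad x\in\HH(\Omega),\quad u\in\V(\OO).$$
The torsor $\V\to\HH\backslash\V$ is trivial. So we may take $x$ and $u$ polynomial in $\pi$ over $M$. The same polynomials at $\pi_k$ give $x_k\in\HH(M)$ with $x_k^{-1}x$ nearly integral. Replacing $\pi^0$ by $\pi^0x_k$ makes $x$ as close to integral as we like, so the choice of lift does not matter. If $\HH=1$ we are done. Suppose $\HH\ne1$.

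We claim that $\chi(x)\notin M+\OO$ for every nonzero homomorphism $\chi:\HH\to\mathbb G_a$. The subgroup generated by commutators and $p$-th powers is generated by images of affine spaces, so it is split. The quotient is a vector group, with coordinates $\chi_1,\dots,\chi_l$, and $\chi$ is an additive polynomial in them. If its principal part has a nontrivial zero, a triangular additive substitution lowers the sum of its degrees. So we may assume that there is none in the variables that occur. If $\chi(x)\in M+\OO$, then Lemma \ref{lem:tail} gives $\chi_j(x)\in M+\OO$ for some $j$. Using a section of $\chi_j$, we absorb the two summands into $\pi^0$ and $u$. This replaces $\HH$ by the split group $\ker\chi_j$, contradicting minimality.

For $G\in M[\HH]$ write $G(xe)=\sum_\alpha\partial_\alpha G(x)e^\alpha$. We next claim that
\begin{equation}\label{eq:const}
|\partial_\alpha G(x)|<|G(x)|\qquad(G\ne0,\ \alpha\ne0).
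\end{equation}
As $\HH$ is unipotent, $M[\HH]$ has an exhaustive filtration lowered by each $\partial_\alpha$ with $\alpha\ne0$. We use induction along it. Suppose that $|G(x)|\le\max_{\alpha\ne0}|\partial_\alpha G(x)|=1$. By induction each such $\partial_\alpha G$ has constant leading term at all $xe$ with $e$ close enough to integral. So the reduction $\chi(e)$ of $G(x'e)-G(x')$ is the same for all these points $x'$, including the $x_k$ for large $k$. Therefore $\chi$ is a nonzero homomorphism over $\kappa$. Moreover $\chi(x_k^{-1}x)\equiv G(x)-G(x_k)\equiv-G(x_k)$ modulo $\OO$. With $\pi^0x_k$ in place of $\pi^0$, this contradicts the first claim.

Take a nonconstant polynomial map $\gamma_0:\mathbb A^1\to\HH$ with $\gamma_0(0)=1$. After scaling $X$ by a unit, the reduction of $u^{-1}\gamma_0u$ lifts to some $\gamma\in\V(\A^\circ[X])$ with $\gamma(0)=1$. For $|X|\le\rho$, with $\rho$ close to $1$, we have $\pi\gamma\in\pi^0x\gamma_0\V(\OO)$. Expand $G(\pi^0x'u')=\sum G_\alpha(x')u'^\alpha$. By \eqref{eq:const}, $|G(\pi\gamma)|\le\max|G_\alpha(x)|$. This maximum is the supremum on the right in the statement, since $\A^\circ$ has infinite reduction.
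\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:main}]
Let $Y'$ be $d$ further variables. For $\pi'$ near $\pi$, extend $\Phi$ to $\Psi_{\pi'}$ by $z\mapsto\pi'(Y')$. If $u\in\V(\A^\circ)$, then $\Psi_{\pi u}$ is an isometry on $E[z]$: apply $\Phi$ to the expansions of $b\circ g_k$ and use Lemma \ref{lem:tower}(1). So it extends to $S$ by continuity. The chart $\Psi_\pi$ is exact, as one sees by adjoining the elements $z_j-a_j$ for good approximations $a_j$.

Suppose the second alternative of Lemma \ref{lem:group} holds. Put $\pi'=\pi\gamma(cP')$, where $P'$ is a new parameter and $|c|>1$ is close to $1$. Then $\Psi_{\pi'}$ is a chart of $S$. By Lemmas \ref{lem:finite} and \ref{lem:tower}(1), it preserves any prescribed finite set once $|c|$ is close enough to $1$.

Approximate the elements occurring in $\Sigma$ by elements of $R[z]$, and let the errors be preserved. Then, up to arbitrarily small errors, the coordinates of $\Psi_{\pi'}\omega$ for $\omega\in\Sigma$ are polynomials in $Y'$ with coefficients $G(\pi')$. Here $G$ runs through a finite subset of $M[\V]$. By Lemmas \ref{lem:group} and \ref{lem:exact},
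$$\|\Psi_{\pi'}\omega\|\le\sup_u\|\Psi_{\pi u}\omega\|\le\|\Psi_\pi\omega(0)\|=\|\Psi_{\pi'}\omega(0)\|.$$
So all heights vanish. Corollary \ref{cor:stuck}, with $h\to0$, shows that $\Psi_{\pi'}$ is inert. But $\gamma(cP')$ is not integral. If its first non-integral component is the $j$-th, then $\Psi_{\pi'}$ does not preserve $z_j-a_j$ for a good approximation $a_j$. This is a contradiction.

Hence $\pi\in\V(M)\V(\OO)$. Order the coordinates of $\V$ so that the group law is triangular. The first coordinate of $\pi$ is a limit in $M+\OO$, so it lies in $\mathcal R+\A^\circ$ by Lemma \ref{lem:tail}. We remove it by multiplying on the left by a point of $\V(\mathcal R)$ and on the right by an integral point. Repeating this gives $\pi\in\V(\mathcal R)\V(\A^\circ)$.

In case (a) only powers $T^e$ with $e\in\mathbb N$ occur. Setting $Y=0$, we get $g'\in\U(L[T^q])$ with $g'(0)=g$ such that $(x+\varpi T^q,g'(W))$ preserves every element of $m[x,z]$. So $(x,z)$ is closed.

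In case (b), suppose $z$ is not empty, and use the conclusion for each index $i$. It shows that $z_1$ can be approximated, to within any distance greater than $r_1$, from one finite-dimensional $k$-subspace of $R$. Such a space has only finitely many values. This contradicts the fact that $r_1$ is not attained.
\end{proof}

\section{Bounded degree}\label{sec:degree}

\noindent
To continue the induction we must make the new tower linear. This takes two steps.

\begin{proposition}\label{prp:degree}
Let $z$ be a closed tower over $m$, with $F^h$ purely inseparable over $S=m(z)^h$. Then $z_1$ can be approximated, to within any distance greater than $r_1$, by elements of bounded degree over $m$.
\end{proposition}

\begin{proof}
Let $m[u]$ be the coordinate ring of $\U$. We identify $z$ with the constant terms among the coordinates $u$, and write $\U'$ for the subgroup on which these vanish. Put $f(ue)=\sum\partial_\alpha f(u)e^\alpha$ and
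$$|f|_\rho=\sup_{g\U_\rho}|f|=\max_\alpha|\partial_\alpha f(g)|\,s(\rho)^\alpha .$$
For $\rho>1$ this is a nondegenerate valuation, by Lemmas \ref{lem:tower}(3) and \ref{lem:nondeg}. The tuple $t$ remains residually $p$-independent. Also $|\partial_\alpha f|_\rho s(\rho)^\alpha\le|f|_\rho$. Below, $\rho$ is close to $1$, and $O(1)$ is independent of $\rho$ and $\theta$. We use two observations.

(i) Let $\psi$ be a homomorphism from $m[u]$ to a valued field, isometric on $m$, with $|\psi f|\le|f|_\rho$ for all $f$. Extend $\psi|_m$ to $\bar m$ and take $a$ as in Lemma \ref{lem:tower}(3). Then $\psi(a)^{-1}\psi(u)\in\U_\rho$. Indeed, each coordinate of $a^{-1}u$ is a root of its characteristic polynomial over $m[u]$, whose coefficients have the required bounds.

(ii) The supremum $|f|_1$ is already the supremum over $g\U'_1$. Indeed, for $h$ as in Lemma \ref{lem:tower}(2), the fibre of $g\U_\rho$ over $y\in D$ is $h(y)\U'_\rho$. The supremum of $|f|$ on it is computed from elements of $m[z]$, so it does not depend on $y$. Let $\rho\to1$.

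Let $J(f)$ be the Jacobian of $f=(f_1,\dots,f_n)$ with respect to $u$ and a separating transcendence basis of $m/K(t)$. Put
$$V(\rho)=\sup_f\;|J(f)|_\rho\Big/\prod|f_i|_\rho .$$
Right translations have Jacobian $1$, so $J(f)(ue)=\sum J(\partial_{\alpha_1}f_1,\dots,\partial_{\alpha_n}f_n)\,e^{\alpha_1+\dots+\alpha_n}$. Hence we may replace $|J(f)|_\rho$ by the value of $J(f)$ at any one point of $g\U_\rho$. In particular $V$ is non-increasing. It is bounded: take an inert chart $\Phi$ of $S$ and extend it by $u\mapsto\Phi(h)e$, with $e$ running through $\U'_1$. The result is bounded by $|\cdot|_\rho$, and its Jacobian does not depend on $\rho$.

\smallskip
{\em Step 1: charts of small height.} Fix $\theta$ very close to $1$, depending on $\rho$. Choose $f$ with $|J(f)(g)|\ge\theta V(\rho)\prod|f_i|_\rho$. Comparison with a $\theta$-basis, by the inverse function theorem, shows that $(t,f)$ is a $\theta^{O(1)}$-basis for $|\cdot|_\rho$. By (ii) we can pick $g'\in g\U'_1(L)$ at which any prescribed finite set of polynomials attains $|\cdot|_1$ up to $\theta$. We can also make its coordinates other than $z$ algebraically independent over $F$.

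Let $\Phi$ be the Taylor expansion in $f$ at $g'$, with radii $\theta^{O(1)}|f_i|_\rho$. A Hasse derivative of order $j$ with respect to $f$ maps $m[u]$ into $J(f)^{-2j}m[u]$. So we can choose the radii such that $\|\Phi b\|\le|b|_\rho$ on $m[u]$. Then $\Phi$ preserves $J(f)$, and by Lemma \ref{lem:finite} it preserves any prescribed finite subset of $S$ when $\rho$ is close to $1$. Its Jacobian is at least $\theta^{O(1)}/V(\rho)$.

Let $\omega\in\Sigma$. Since $V$ is bounded, $\|\Phi\omega(0)\|$ is bounded away from $0$. So to estimate heights we may replace $\omega$ by a fixed approximation with entries in $m[u]$.

At a point $y\in g\U_\rho$, norm the fibre of $\mathcal P_q$ by the lattice spanned by the $c\otimes b$ with $|c||b|_\rho\le1$. Translation by $e\in\U_\rho$ identifies the lattices at $y$ and $ye$. Under this identification $\omega$ becomes a polynomial of bounded degree in $e$, with coefficients in one normed space. Hence its norm at the Gauss point of $g\U_\rho$ is at most $\rho^{O(1)}$ times its norm at the Gauss point of $g\U_1$.

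At both points, and at $g'$, the normalized monomials in $\delta t,\delta f$ are orthonormal up to $\theta^{O(1)}$. The coordinates of $\omega$ in these monomials are polynomials divided by powers of $J(f)$. Include those polynomials in the choice of $g'$. Then $\Phi$ has heights $O(\log\rho)$ on $\Sigma$.

\smallskip
{\em Step 2: $V(1)\le\rho^{O(1)}V(\rho)$.} By Corollary \ref{cor:stuck}, a scaling $\Phi'$ of $\Phi$ by $\rho^{-O(1)}$ is inert on $S$. Take $h$ from Lemma \ref{lem:tower}(2) for some $\rho'<\rho$. Applying (i) to $\Phi'(u)$ and to $\Phi'(h)$ gives $\Phi'(h)^{-1}\Phi'(u)\in\U_\rho$. The constant term of this series lies in $\U_{\rho'}$. After a further scaling by $\rho^{-\max n_i}$, the whole series does. The resulting chart is bounded by $|\cdot|_{\rho'}$ for every $\rho'>1$, hence by $|\cdot|_1$. So its Jacobian is at most $1/V(1)$, and the claim follows.

\smallskip
{\em Step 3: the slope of $V$.} Exclude countably many $\rho$, so that each nonzero $f$ has a single dominant term, with exponent $\alpha(f)$. For each $i$ some $f$ has $\alpha(f)_i\ne0$; take the norm of $(a^{-1}u)_i$ for $a$ in a smaller coset. Let $q_i$ be the largest power of $p$ dividing all $\alpha(f)_i$. Applying a suitable $\partial_\beta$, we get $Q_i\in m[u]$ with dominant monomial $e_i^{q_i}$. By Lemma \ref{lem:inverse} we may assume that the corresponding derivative of $Q_i$ is $1$ plus something smaller.

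The value of $Q_i$ is not divisible by $p$ in the value group of $|\cdot|_\rho$. So $(t,Q_i)$ extends to a $\theta$-basis $(t,f)$ with $f_1=Q_i$, and $|J(f)|_\rho\ge\theta^nV(\rho)\prod|f_j|_\rho$. In the expansion of $J(f)(ge)$, the terms with $\alpha_1\ne0$ are smaller than $V(\rho)\prod|f_j|_\rho$ by a factor independent of $\theta$. So for $\theta$ near $1$ a dominant term has $\alpha_1=0$. Letting $\theta\to1$, we get
$$V(\rho')\ge V(\rho)\,|Q_i|_\rho/|Q_i|_{\rho'}=V(\rho)(\rho/\rho')^{n_iq_i}$$
for $\rho'<\rho$ near $\rho$. The derivative of a monotone function integrates to at most its variation. By Step 2, there are therefore $\rho$ arbitrarily close to $1$ at which all $q_i$ are $O(1)$.

At such a $\rho$, the common zeros of the $Q_i$ in $g\U_\rho$ form a scheme of length $\prod q_i$. They are isolated, so algebraic over $m$, and by (i) the set is stable under conjugation. Each thus has degree at most $\prod q_i$. Its $z_1$-coordinate is the required approximation.
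\end{proof}

\begin{lemma}[\bf Changing the base]\label{lem:rebase}
Let $(x)$ be a tower over $m$, of radius $r$. Suppose that $x$ can be approximated, to within any distance greater than $r$, by elements of bounded degree over $m$. Then $m(x)^h=m'(\zeta)^h$ for an admissible $m'$ and a linear tower $(\zeta)$ over $m'$.
\end{lemma}

\begin{proof}
Put $E=m(x)^h$. The least degree of an element within $\rho r$ of $x$ is a constant $N$ for $1<\rho\le\rho_0$. Choose $\rho_1>1$ with $\rho_1^{N+1}<\rho_0$, and a separable $\sigma$ of degree $N$ within $\rho_1r$ of $x$. For $b\in m[X]$ of degree less than $N$ we have $|b(\sigma)-b(x)|\le(\rho_1/\rho_0)|b(x)|$. So $\lambda:b(\sigma)\mapsto b(x)$ is a linear map $m(\sigma)\to E$ close to the identity.

Let $(t,y)$ be a $\theta$-basis of $m(\sigma)$, with $\theta$ near $1$, and define
$$\iota(f)=\sum_I\partial_If\cdot(\lambda y-y)^I,$$
with derivatives in $y$. This is a $K(t)$-embedding, and $\iota(f)$ is within $\epsilon|f|$ of both $f$ and $\lambda f$, where $\epsilon\rho_1^N<1$. Write $f=\sum(t,y)^If_I^q$. Then $\iota(f)$ is within $(\epsilon/\theta)^q|f|$ of $\sum(t,\lambda y)^I\lambda(f_I)^q$. So $\iota(f)\in\hat E$. It is separably algebraic over $K(t,\lambda y)$, and hence lies in $E$. Put $m'=\iota(m(\sigma))$.

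Let $Q$ be the minimal polynomial of $\sigma$, and put $\zeta=Q(x)$. Take $\sigma_k$ of degree $N$ with $|x-\sigma_k|\downarrow r$, and with minimal polynomials $Q_k$. Put $c_k=\iota((Q-Q_k)(\sigma))$. Then
$$|\zeta-c_k-Q_k(x)|<r^N,\qquad|Q_k(x)|=|x-\sigma_k|^N\downarrow r^N,$$
and the first bound is uniform in $k$. For $b\in m[x]$ and large $k$, the expansion $b=\sum b_iQ_k^i$ with $\deg b_i<N$ is orthogonal. So $\sum\iota(b_i(\sigma))(\zeta-c_k)^i$ approximates $b$ with a relative error $\epsilon'<1$ independent of $b$. Thus $m'(\zeta)$ is dense in $E$, and $E=m'(\zeta)^h$ by Lemma \ref{lem:nondeg}(3).

It remains to see that no nonzero $G\in m'[X]$ vanishes on $\{|X-\zeta|\le r^N\}$. Expand $G$ about $c_k$, and let $b$ be the polynomial that corresponds to it as above. For large $k$ and $|x'-x|\le r$, the difference $b(x')-G(c_k+Q_k(x'))$ is smaller than the supremum of $|G|$ on that disc. The points $c_k+Q_k(x')$ cover the disc, and $|b(x')|$ is constant. So $|G|$ is constant on it.
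\end{proof}

\section{Moving places and existential decidability}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $F$ is finitely wild and immovable. We construct closed linear towers $z$ of increasing length over admissible fields $E$, with $F^h$ purely inseparable over $E(z)^h$. Note that $\td(F)$ is $\td(E)$ plus the length of $z$. Start with $E=F^h$ and $z$ empty.

Suppose $\td(E)>0$. Choose a finitely generated subfield of $E$ of transcendence degree one less, containing $K(t)$, such that $E$ has algebraic residue extension and torsion value quotient over it. Let $E_0$ be the maximal tame extension of its henselization inside $E$. Then $E$ is the henselization of a function field over $E_0$. By Proposition \ref{prp:temkin},
$$E':=E^qE_0=m(x)^h.$$
Enlarge $m$ to its algebraic closure in $E'$. Because $F$ is finitely wild, $m$ is still admissible. So $(x)$ is a tower over $m$.

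The tuple $z^q$ is a closed linear tower over $E'$, and $F^h$ is purely inseparable over $E'(z^q)^h$. By Proposition \ref{prp:main}(a), $(x,z^q)$ is closed over $m$. By Proposition \ref{prp:degree} and Lemma \ref{lem:rebase}, $E'=m'(\zeta)^h$ with $(\zeta)$ linear. By Proposition \ref{prp:main}(a) again, $(\zeta,z^q)$ is a closed linear tower over $m'$.

After $\td(F)$ steps we reach $\td(E)=0$. Proposition \ref{prp:main}(b) then gives $\td(F)=0$.
\end{proof}

\begin{remark}
The hypothesis was used only to keep $m$ admissible. Without it, $m$ could be an infinite tower of ramified Artin-Schreier extensions. It is then no longer a function field over the next base, and Proposition \ref{prp:temkin} does not apply. We do not know how to treat this case.
\end{remark}

Finally we explain how movability bears on the decision problem.

\begin{proposition}\label{prp:R4}
Suppose that every place over $K$ of positive transcendence defect is movable. Let $k_0$ be a large field, separable over $K$. Let $N/K$ carry a valuation of any rank, trivial on $K$, whose residue field embeds in $k_0$ over $K$. Then every finitely generated $K$-subalgebra $A$ of $N$ has a $K$-homomorphism to $k_0$.
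\end{proposition}

\begin{proof}
We use induction on the transcendence degree of the fraction field $F$ of $A$. The claim is clear if the valuation is trivial on $F$. Otherwise its rank one coarsening makes $F$ a place over $K$, with residue field $k$, say. Moving it repeatedly, we map $A$ to a place $F'$ with $\td(F')=0$ and residue field $k'\subseteq k$.

By \cite[Theorem 1.1]{KK05}, an Abhyankar place with separable residue extension is centred at a smooth point of some model. So $F'$ has a smooth model with a point whose residue field lies in $k'$. Now $k'$ has smaller transcendence degree than $F$, and it carries a valuation as in the statement. By induction the model has a $k_0$-point. As $k_0$ is large, it has one in every dense open subset. This gives $A\to k_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that every place over $K$ of positive transcendence defect is movable. If $K$ is large, Proposition \ref{prp:R4} with $k_0=K$ gives (R4) for $K$.

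Now let $K=\Fq(t)$. Let $N$ be an $\aleph_1$-saturated henselian valued field of characteristic $p$, with residue field $\Fq$ and uniformizer $t$. The finest proper coarsening of its valuation is trivial on $K$ and has residue field $\Fq((t))$. By Proposition \ref{prp:R4}, every existential sentence in the language of rings with $t$ which holds in $N$ holds in $\Fq((t))$. The converse also holds, since $N$ contains $\Fq(t)^h$, which is existentially closed in $\Fq((t))$ (see \cite[Section 4]{AF16}).

The valuation ring and its complement are uniformly existentially definable from $t$ in these fields. So the computable axioms just listed decide every existential sentence of the valued field $(\Fq((t)),t)$, and its existential theory is decidable.

Thus in either case of the corollary some place of positive transcendence defect is immovable. By Theorem \ref{thm:main} it is not finitely wild.
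\end{proof}

\end{document}
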